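\documentclass[12pt,onecolumn,draftnocls]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A Short Proof of the Degrees of Freedom Region of the MIMO
Interference Channel with Hybrid CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Mohanty, Vaze and
Varanasi on the degrees of freedom (DoF) region of the two-user MIMO
interference channel with hybrid CSIT, in which channel state information
reaches one transmitter at once and the other with a delay. The proof covers
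both hybrid models and all antenna numbers. The outer bounds are obtained from
the chain rule by reflecting one row of the delayed channel matrix. For
achievability, the delayed transmitter relays its own past interference through
a fixed matrix. The classical formula for the generic rank of $A+BGC$ then
turns the decoding conditions into the outer bounds, so that no corner point
has to be computed. No earlier DoF result is used.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the two-user interference channel (IC), each receiver hears
both its own transmitter and the other one. How much of the interference can be
avoided depends on the channel state information at the transmitters (CSIT).
For the multiple-antenna (MIMO) IC, the degrees of freedom (DoF) were found in
\cite{JF} with instantaneous CSIT and in \cite{VV} with delayed CSIT. Mohanty,
Vaze and Varanasi \cite{MVV} determined the DoF region under \textbf{hybrid
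CSIT}, where one transmitter is of each kind.

This paper gives a simpler proof of their theorem. The proof in \cite{MVV}
sorts the antenna numbers into seven classes for each of two hybrid models. One
class is split into three sub-cases and handled by a new scheme. The remaining
schemes and the outer bounds are drawn from \cite{JF} and \cite{VV}, and the
latter has a long case analysis of its own. We replace all of this, including
the imported parts, by two arguments.

The first gives the outer bounds. A transmitter with delayed CSIT cannot tell a
row $g$ of its current cross channel from the mirror image $g'$ of that row.
The mirror can be chosen so that $g-g'$ is parallel to a prescribed row of the
direct channel. Given the interference, a desired observation therefore carries
no more entropy than one further interference observation would. The two
bounds that are due to the delay both follow from this.

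The second gives achievability. The instantaneous transmitter sends as much as
it can in the null space of its cross channel. The delayed transmitter sends
data for a fraction of the time and then relays the interference it has caused.
Every decoding matrix has the form $A+BGC$, where $G$ is the relay matrix, and
a rank formula reduces its rank to ranks of single-slot matrices. The only case
distinction in the scheme is whether relaying is needed at all.

The closest earlier proof is that of Yi, Yang, Gesbert and Kobayashi
\cite{YYGK}. Their theorem is more general, since it allows imperfect current
CSIT, and they also cover the whole region with one scheme. That scheme uses
block-Markov encoding, interference quantization and backward decoding, with a
power allocation fitted to each DoF pair. Their converse uses an extremal
entropy inequality, estimates of ergodic MIMO capacities and the known
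instantaneous CSIT bounds. None of these is needed here. Our proof rests on
elementary properties of entropy and the coding theorem for the multiple access
channel.

Several ingredients are borrowed. Retransmitting overheard interference is due
to Maddah-Ali and Tse \cite{MAT} and was brought to the IC in \cite{MJS}. Our
delayed transmitter behaves essentially as in the two-phase scheme of Ghasemi,
Motahari and Khandani \cite{GMK}, who check rank conditions at the corner
points of each antenna class. A unified scheme for purely delayed CSIT appears
in \cite{RSGC}. Rate splitting with joint decoding comes from \cite{HK} and is
used for this problem in \cite{YYGK}, null-space beamforming is as in
\cite{JF}, and the rank formula can be found in \cite{TC}.

The plan of the converse, which is to bound the entropy of the interference
from below, is that of \cite{VV}, where it rests on the statistical equivalence
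of receive antennas. Related bounds appear in \cite{TMTPS} for the hybrid CSIT
broadcast channel, in \cite{VMA} for binary fading and in \cite{LTA} for linear
codes. Comparing the entropies of two projections of the input goes back at
least to \cite{LSW}. What we believe to be new are the reflection proof and the
reduction of achievability to the rank formula.

Section \ref{sec:model} sets up the model. Section \ref{sec:main} states the
theorem, reduces it to three lemmas and gives an example. The scheme is
analyzed in Section \ref{sec:scheme}, the other two lemmas are proved in
Section \ref{sec:proofs}, and Section \ref{sec:conclusion} concludes.

\section{The Channel Model}\label{sec:model}

For $i=1,2$, transmitter $T_i$ has $M_i$ antennas and a message
$\mathcal{M}_i$ for receiver $R_i$, which has $N_i$ antennas. The messages are
uniform and independent. In slot $t$, receiver $R_i$ observes
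\[
Y_i(t)=H_{i1}(t)X_1(t)+H_{i2}(t)X_2(t)+W_i(t),
\]
where the inputs satisfy $\E\|X_j(t)\|^2\le P$. A matrix or vector is called
\emph{standard Gaussian} if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. The
channel matrices $H_{ij}(t)\in\mathbb{C}^{N_i\times M_j}$ and the noises
$W_i(t)$ are standard Gaussian, and are independent of each other, across time
and of the messages. The receivers know all channel matrices.

The input $X_i(t)$ is a function of $\mathcal{M}_i$ and of the CSIT of $T_i$.
A channel is known \emph{instantaneously} if its values up to slot $t$ are
available in slot $t$, and \emph{with delay} if only those up to slot $t-1$
are. We use three models.
\begin{itemize}
\item \textbf{Hybrid CSIT 2:} $T_1$ knows $H_{21},H_{22}$ with delay, and
$T_2$ knows $H_{11},H_{12}$ instantaneously.
\item \textbf{Minimal hybrid CSIT 2:} $T_1$ knows only $H_{21}$, with delay,
and $T_2$ knows only $H_{12}$, instantaneously.
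\item \textbf{Enhanced hybrid CSIT 2:} $T_1$ knows $H_{21}$ with delay and the
other three channels instantaneously, and $T_2$ knows all four
instantaneously.
\end{itemize}
Exchanging the user indices gives the corresponding \textbf{hybrid CSIT 1}
models. In \cite{MVV} it is assumed that $N_1\ge N_2$, and the two hybrid
models are treated separately. We impose no ordering, so one proof serves for
both.

A rate pair $(r_1,r_2)$ is achievable if codes of these rates have vanishing
error probability as the blocklength $n$ grows. The DoF region consists of the
limits $(d_1,d_2)=\lim_{P\to\infty}(r_1(P),r_2(P))/\log P$ of achievable pairs.
It is denoted $D^{h1}$ under hybrid CSIT 1 and $D^{h2}$ under hybrid CSIT 2.

We write $x^+=\max(x,0)$. For a matrix $A$, we write $A^*$ for its conjugate
transpose, $A^\dagger$ for its pseudoinverse, $\|A\|$ for its operator norm and
$\rk A$ for its rank. Statements about random ranks hold almost surely, and
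matrix blocks may be empty.

\section{Main Results}\label{sec:main}

\begin{defn}[\cite{VV,MVV}]
Condition 1 is the chain of inequalities
\[
M_1>N_1+N_2-M_2>N_1>N_2>M_2>N_2\frac{N_2-M_2}{N_1-M_2}.
\]
The region $D^{h2}_{outer}$ consists of the pairs $(d_1,d_2)$ that satisfy
\begin{align*}
L_{0i}&:\quad 0\le d_i\le\min(M_i,N_i),\qquad i=1,2;\\
L_1&:\quad \frac{d_1}{\min(N_1+N_2,M_1)}+\frac{d_2}{\min(N_2,M_1)}
 \le\frac{\min(N_2,M_1+M_2)}{\min(N_2,M_1)};\\
L_3&:\quad d_1+d_2\le\min[M_1+M_2,\,N_1+N_2,\,\max(M_1,N_2),\,\max(M_2,N_1)];\\
L_4&:\quad d_1+d_2\frac{N_1+2N_2-M_2}{N_2}\le N_1+N_2,
 \quad\text{if Condition 1 holds}.
\end{align*}
The region $D^{h1}_{outer}$ is obtained by exchanging the user indices, which
turns $L_1$ and $L_4$ into the bounds called $L_2$ and $L_5$ in \cite{MVV}.
\end{defn}

Both halves of the proof lead to the following form of these bounds.

\begin{defn}
Put
\[
\mu=\min(M_2,N_1),\quad \nu=M_2-\mu,\quad
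\kappa=\min\bigl(N_1,(M_1-N_2)^+\bigr),\quad \theta=1-\frac{d_2}{N_2}.
\]
The region $D^\star$ consists of the pairs $(d_1,d_2)$ that satisfy
\begin{align}
0\le d_i&\le\min(M_i,N_i),\qquad i=1,2,\label{eq:a}\\
d_1&\le\theta(N_2+\kappa),\label{eq:b}\\
d_1+d_2&\le N_1+\nu,\label{eq:c}\\
d_1+d_2&\le M_2+\theta(N_1+N_2-\mu).\label{eq:d}
\end{align}
\end{defn}

Here $\mu$ and $\nu$ are the rank and the nullity of $H_{12}$, and
$\theta\in[0,1]$ is the fraction of the signal space of $R_2$ that is left over
for interference.

\begin{lem}\label{lem:outer}
Under enhanced hybrid CSIT 2, the DoF region is contained in $D^\star$.
\end{lem}

\begin{lem}\label{lem:inner}
Under minimal hybrid CSIT 2, the DoF region contains $D^\star$.
\end{lem}

\begin{lem}\label{lem:same}
$D^\star=D^{h2}_{outer}$.
\end{lem}

These lemmas are proved in Sections \ref{sub:outer}, \ref{sec:scheme} and
\ref{sub:same}, respectively. Together they give Theorems 1 and 2 of
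\cite{MVV}.

\begin{thm}[Hybrid CSIT 1 and 2]\label{thm:main}
For all $(M_1,M_2,N_1,N_2)$, we have $D^{h1}=D^{h1}_{outer}$ and
$D^{h2}=D^{h2}_{outer}$.
\end{thm}
\begin{IEEEproof}
Hybrid CSIT 2 lies between its minimal and enhanced versions, and extra CSIT
cannot shrink the DoF region. The three lemmas therefore give
$D^{h2}=D^\star=D^{h2}_{outer}$. Exchanging the users gives the other
equality.
\end{IEEEproof}

\begin{cor}\label{cor:models}
Suppose that $T_1$ knows $H_{21}$ with delay and $T_2$ knows $H_{12}$
instantaneously. Let each other channel, at each transmitter, be unknown, known
with delay or known instantaneously. Then the DoF region is $D^{h2}_{outer}$.
The same holds with the users exchanged.
\end{cor}
\begin{IEEEproof}
Every such model lies between the minimal and the enhanced model.
\end{IEEEproof}

\begin{rem}
Corollary \ref{cor:models} covers $2\times3^6$ models. They include the
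$2\times2\times3^5$ models of \cite{MVV}, in which the delayed transmitter also
knows the direct channel of the other user. That cross-channel knowledge
suffices was noted for delayed CSIT in \cite{VV}, and \cite{YYGK} makes a
similar remark about local CSIT.
\end{rem}

\subsection{Example of Achievability Scheme}

Let $(M_1,M_2,N_1,N_2)=(6,2,4,3)$, which satisfies Condition 1, and let
$d_2=2$. Then $\theta=1/3$. The bounds \eqref{eq:b} and \eqref{eq:c} allow
$d_1=2$, while \eqref{eq:d} gives $d_1\le5/3$.

Use frames of three slots. In slot 1, $T_1$ sends a vector $x$ of six coded
symbols. In slots 2 and 3 it sends fixed generic combinations of the three
entries of $H_{21}(1)x$. Meanwhile $T_2$ sends two coded symbols per slot.
Receiver $R_2$ uses its first output to cancel $x$ from the other two, and is
left with six independent equations in the six symbols of $T_2$.

Receiver $R_1$ has twelve equations in twelve symbols, but their rank is at
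most eleven. Indeed, slot 1 gives four equations, and the later slots involve
only the three relayed values and four symbols of $T_2$. This loss of rank was
observed in \cite{GMK}. The rank formula of the next section shows that the
rank is exactly eleven, and that the six columns of either user are
independent. Joint decoding then supports five DoF per frame for $T_1$ and six
for $T_2$, which gives the pair $(5/3,2)$.

\section{Achievability Scheme}\label{sec:scheme}

In this section we prove Lemma \ref{lem:inner}. The polygon $D^\star$ has
rational vertices, so by time sharing it suffices to achieve an arbitrary
rational point $(d_1,d_2)\in D^\star$.

\subsection{Two Standard Tools}

\begin{lem}[Rank formula; see \cite{TC}]\label{lem:rank}
For complex matrices $A,B,C$ of compatible sizes and almost every $G$,
\[
\rk(A+BGC)=\min\left\{\rk\begin{bmatrix}A&B\end{bmatrix},\
\rk\begin{bmatrix}A\\C\end{bmatrix}\right\}.
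\]
\end{lem}
\begin{IEEEproof}
Let $F=A+BGC$. Neither rank on the right changes when $A$ is replaced by $F$,
so $\rk F$ is at most their minimum. If it is smaller, then some column $b$ of
$B$ is outside the column space of $F$, and some row $c$ of $C$ is outside its
row space. Adding $1$ to the corresponding entry of $G$ turns $F$ into $F+bc$,
whose kernel $\ker F\cap\ker c$ is strictly smaller than $\ker F$. Repeating
this step, we reach a $G$ that gives equality. A minor of the required size is
thus a nonzero polynomial in $G$, and so is nonzero almost everywhere.
\end{IEEEproof}

The second tool is the multiple access coding theorem \cite[Ch.~4]{EK}.
Consider a memoryless channel $y=\sum_jF_jx_j+w$. The matrices $F_j$ and the
nonsingular covariance of the Gaussian noise $w$ are functions of an i.i.d.\
state known to the receiver, and do not depend on $P$. With independent random
codebooks, the mean error probability vanishes if the total rate of each
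nonempty set $J$ of messages is less than
$I(x_J;y\mid x_{J^c},\text{state})$.

We draw all code symbols independently and uniformly from the complex disc of
radius $\sqrt{\varepsilon P}$, where $\varepsilon>0$ is a constant. Let
$F_J=[F_j]_{j\in J}$. For a fixed state, the mutual information above is at
least $(\rk F_J)\log P$ plus a finite term independent of $P$. To see this,
remove $x_{J^c}$, project onto the column space of $F_J$, and bound the entropy
of the result from below by that of its signal part. Since mutual information
is nonnegative, Fatou's lemma preserves this pre-log when we average over the
state. Hence messages with $\delta_j$ DoF per use of this channel can be
decoded whenever
\begin{equation}\label{eq:mac}
\sum_{j\in J}\delta_j\le\rk F_J\qquad\text{for every }J.
\end{equation}

\subsection{Beamforming at $T_2$}

In each slot, $T_2$ precodes with a unitary matrix $V$, a function of $H_{12}$,
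whose last $\nu$ columns span $\ker H_{12}$. This creates $\mu$ \emph{common}
inputs, which reach $R_1$ through a matrix of full column rank, and $\nu$
\emph{private} inputs, which do not reach $R_1$. Given $H_{12}$, the matrices
$H_{11}$, $H_{21}$ and $H_{22}V$ are still independent and standard Gaussian.

The message of $T_2$ is split into a private and a common part, with
\[
d_p=\min(d_2,\nu)\le\nu\qquad\text{and}\qquad d_c=(d_2-\nu)^+\le\mu
\]
DoF per slot. Each part is coded separately over its own inputs. Receiver $R_1$
decodes $\mathcal{M}_1$ and the common part. By \eqref{eq:a} and \eqref{eq:c},
\begin{equation}\label{eq:load}
d_1+d_c=\max(d_1,\ d_1+d_2-\nu)\le N_1.
\end{equation}

If $M_1\le N_2$, nothing more is needed. Let $T_1$ send its codeword directly,
and let $R_2$ decode all three messages. At either receiver, $\rk F_J$ is the
smaller of the number of receive antennas and the number of inputs used by $J$.
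No message has more DoF than inputs. The total is at most $N_1$ at $R_1$ by
\eqref{eq:load}, and at most $N_2$ at $R_2$ by \eqref{eq:b}, since $\kappa=0$.
Thus \eqref{eq:mac} holds at both receivers.

\subsection{Relaying at $T_1$}

Now let $M_1>N_2$, so that $N_2+\kappa=\min(M_1,N_1+N_2)$. Choose a frame
length $\tau$ such that $\theta\tau$ is an integer, and treat each frame as one
channel use. Phase 1 consists of the first $\theta\tau$ slots and phase 2 of
the rest. One prime marks the stacked signals and block-diagonal channel
matrices of phase 1, and two primes mark those of phase 2.

In each frame, $T_1$ takes a vector $x$ of $\theta\tau M_1$ code symbols and
sends
\[
X_1'=x,\qquad X_1''=GH_{21}'x,
\]
where $G$ is a fixed $(1-\theta)\tau M_1\times\theta\tau N_2$ matrix. This uses
only delayed knowledge of $H_{21}$. By Fubini's theorem, we can choose one
deterministic $G$ for which the finitely many applications of Lemma
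\ref{lem:rank} below are valid for almost all channel realizations.

\textbf{Decoding at $R_2$.} The receiver forms $Y_2''-H_{21}''GY_2'$, from
which $x$ cancels. Let $J$ consist of one or both parts of $\mathcal{M}_2$. Let
$m$ be the number of inputs per slot that $J$ uses, and let $E$ consist of the
corresponding $m$ columns of $H_{22}V$. Then
\[
F_J=\begin{bmatrix}0&E''\end{bmatrix}
 -H_{21}''\,G\begin{bmatrix}E'&0\end{bmatrix}.
\]
The first rank in Lemma \ref{lem:rank} is $(1-\theta)\tau N_2=\tau d_2$,
because $H_{21}''$ has full row rank. The second is $\tau\min(m,N_2)$. Hence
$\rk F_J=\tau\min(d_2,m)$. The messages in $J$ carry at most $\min(d_2,m)$ DoF
per slot, so \eqref{eq:mac} holds.

\textbf{Decoding at $R_1$.} For the common part alone, the rank is
$\tau\mu\ge\tau d_c$. Otherwise $J$ contains $\mathcal{M}_1$. Put $m=\mu$ if it
also contains the common part, and $m=0$ if not. Let $K$ consist of the first
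$m$ columns of $H_{12}V$. Then
\[
F_J=\begin{bmatrix}H_{11}'&K'&0\\0&0&K''\end{bmatrix}
 +\begin{bmatrix}0\\H_{11}''\end{bmatrix}G
 \begin{bmatrix}H_{21}'&0&0\end{bmatrix}.
\]
After a permutation of rows and columns, both matrices in Lemma \ref{lem:rank}
are block diagonal, with one block per slot. The first has the blocks
$[H_{11}\ \ K]$, of rank $\min(N_1,M_1+m)$. The second has the block $K$, of
rank $m$, in each slot of phase 2. In each slot of phase 1 its block has rank
\[
\rk\begin{bmatrix}H_{11}&K\\H_{21}&0\end{bmatrix}=m+\min(M_1,\ N_1+N_2-m),
\]
because projecting away the span of the last $m$ columns leaves a standard
Gaussian matrix of size $(N_1+N_2-m)\times M_1$. Therefore
$\rk F_J=\tau f(m)$, where
\[
f(m)=\min\{N_1,\ \ m+\theta M_1,\ \ m+\theta(N_1+N_2-m)\}.
\]
By \eqref{eq:a} and \eqref{eq:b}, $d_1\le f(0)\le f(\mu)$. We also have
$d_1+d_2-\nu\le f(\mu)$: the three required inequalities are \eqref{eq:c}, then
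\eqref{eq:b} combined with $d_2-\nu\le\mu$, and finally \eqref{eq:d}. By the
identity in \eqref{eq:load}, $d_1+d_c\le f(\mu)$. Thus \eqref{eq:mac} holds at
$R_1$ as well.

With or without relaying, the sum of the two error probabilities vanishes on
average over the codebooks, and hence for some sequence of codebooks. The code
symbols are bounded by $\sqrt{\varepsilon P}$ and $\E\|GH_{21}'\|^2$ is finite.
So for a small enough $\varepsilon$, independent of $P$, every codebook meets
the power constraint. This proves Lemma \ref{lem:inner}.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:outer}}\label{sub:outer}

Fix $P\ge1$ and a reliable sequence of codes of rates $(r_1,r_2)$ for the
enhanced model. Let $\cH$ collect all channel matrices of the $n$ slots.
\emph{Every entropy and mutual information in this subsection is conditioned on
$\cH$.} The term $O(1)$ denotes a constant that depends only on the antenna
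numbers. We write $a\lesssim b$ for $a\le b+nO(1)+o(n)$, where $n\to\infty$
with $P$ fixed. Put
\[
S_{ij}(t)=H_{ij}(t)X_j(t)+W_i(t),
\]
and write $S_{ij}$ and $Y_i$ for the whole sequences. Given $\cH$, the inputs
of the two transmitters are independent. So for $j\ne i$, Fano's inequality
gives
\begin{align}
nr_i&\lesssim I(\mathcal{M}_i;Y_i)=h(Y_i)-h(S_{ij}),\label{eq:fano1}\\
nr_i&\lesssim I(\mathcal{M}_i;Y_i\mid\mathcal{M}_j)\le h(S_{ii}).
\label{eq:fano2}
\end{align}
We use two routine facts about noisy observations.

\textbf{(E1)} \emph{Adjoining an observation that carries its own independent
standard Gaussian noise cannot decrease entropy.} Indeed, its conditional
entropy is at least that of the noise, which is positive.

\textbf{(E2)} \emph{Let $\E\|X\|^2\le2P$, and let $(W,W')$ be standard Gaussian
and independent of $(X,\cH)$. Let the matrices $A,B,C$ be functions of $\cH$,
each with $\E\log(1+\|\cdot\|)\le O(1)$. If $\rk(A-CB)\le q$, then}
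\[
h(AX+W\mid BX+W')\le q\log P+O(1).
\]
To see this, put $\Delta=A-CB$ and $\beta=1+\|C\|^2+\|\Delta\|^2$. The left
side is at most $h(\Delta X+W-CW')$. Given $\cH$, this vector has second-moment
matrix $\Delta\,\E[XX^*|\cH]\,\Delta^*+I+CC^*$. All its eigenvalues are at most
$\beta(1+\E[\|X\|^2|\cH])$, and all but $q$ of them are at most $\beta$. The
Gaussian maximum entropy bound and Jensen's inequality give (E2).

With $B$ empty, (E2) bounds the pre-log of an entropy by the rank of the
channel. If $A$ and $B$ are standard Gaussian, we may take $C=AB^\dagger$ and
$q=\dim\ker B$. The moment condition then follows from
\begin{equation}\label{eq:logmoment}
\E\log(1+1/|\gamma|)<\infty\qquad\text{for }\gamma\sim\mathcal{CN}(0,1).
\end{equation}
Indeed, if $B$ is square or tall, the norm of each row of $B^\dagger$ is the
reciprocal of the distance from a column of $B$ to the span of the others, and
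this distance stochastically dominates $|\gamma|$. If $B$ is wide, apply this
to $B^*$.

The next lemma is the only step that uses the delay.

\begin{lem}[Reflection]\label{lem:reflect}
Let $Z(t)=Q(t)S_{11}(t)$, where $Q(t)$ has $k$ orthonormal rows and is a
function of $H_{12}(t)$. Then the sequence $Z$ satisfies
\[
h(Z\mid S_{21})\lesssim\frac{k}{N_2}\,h(S_{21}).
\]
\end{lem}
\begin{IEEEproof}
Fix a slot $t$, an entry $z=aX_1(t)+w$ of $Z(t)$ and an index $j\le N_2$. Let
$s_j=gX_1(t)+w_j$ be the $j$th entry of $S_{21}(t)$, so that $g$ is the $j$th
row of $H_{21}(t)$. Let
\[
\Pi_j=\bigl(S_{21}(1),\dots,S_{21}(t-1),\,s_1,\dots,s_{j-1}\bigr).
\]
The row $a$ is standard Gaussian and is determined by $H_{11}(t)$ and
$H_{12}(t)$. Reflect $g$ in the hyperplane orthogonal to $a$, and define a
virtual observation with fresh noise $w'\sim\mathcal{CN}(0,1)$:
\[
u=\frac{a}{\|a\|},\qquad\gamma=gu^*,\qquad g'=g-2\gamma u,\qquad
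s_j'=g'X_1(t)+w'.
\]

Given all channel entries outside $g$, the map $g\mapsto g'$ is a fixed unitary
map. Replacing $g$ by $g'$ in $\cH$ is therefore an involution that preserves
the law of $\cH$. It leaves $X_1(1),\dots,X_1(t)$ and $\Pi_j$ unchanged,
because $T_1$ has not yet learned $g$. Hence
\begin{equation}\label{eq:sym}
h(s_j'\mid\Pi_j)=h(s_j\mid\Pi_j).
\end{equation}
Moreover, $a=\frac{\|a\|}{2\gamma}(g-g')$ and $\gamma\sim\mathcal{CN}(0,1)$.
By \eqref{eq:logmoment}, we may apply (E2) with $q=0$, with the rows $g,g'$ as
$B$, and with $C=\frac{\|a\|}{2\gamma}[1\ \ {-1}]$. This gives
\begin{equation}\label{eq:span}
h(z\mid s_j,s_j')\le O(1).
\end{equation}
By (E1), \eqref{eq:sym} and \eqref{eq:span},
\[
h(z\mid S_{21})\le h(z,s_j'\mid S_{21})
\le h(s_j'\mid\Pi_j)+h(z\mid s_j,s_j')\le h(s_j\mid\Pi_j)+O(1).
\]
Average over $j$, and sum over the $k$ entries of $Z(t)$ and over $t$. The left
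sides add up to at least $h(Z\mid S_{21})$. By the chain rule, the right sides
add up to $\frac{k}{N_2}h(S_{21})+nO(1)$.
\end{IEEEproof}

Put $\Theta=n(\log P-r_2/N_2)$. By \eqref{eq:fano1} and (E2),
$h(S_{21})\lesssim h(Y_2)-nr_2\lesssim N_2\Theta$. So for every $Z$ as in Lemma
\ref{lem:reflect},
\begin{equation}\label{eq:key}
h(Z,S_{21})\lesssim(N_2+k)\,\Theta.
\end{equation}
We now read off the four bounds. In each case we divide by $n\log P$ and let
$n\to\infty$ and then $P\to\infty$, which turns $\Theta$ into $\theta$.

\textbf{Bound \eqref{eq:a}.} By \eqref{eq:fano2} and (E2),
$nr_i\lesssim n\min(M_i,N_i)\log P$.

\textbf{Bound \eqref{eq:b}.} Let $Z(t)$ consist of the first $\kappa$ entries
of $S_{11}(t)$, and $\bar Z(t)$ of the others. Either $\bar Z$ is empty or
$\kappa+N_2\ge M_1$. In the latter case the standard Gaussian channel from
$X_1(t)$ to $(Z(t),S_{21}(t))$ has trivial kernel. So
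$h(\bar Z\mid Z,S_{21})\lesssim0$ by (E2). Then \eqref{eq:fano2}, (E1) and
\eqref{eq:key} give
\[
nr_1\lesssim h(S_{11},S_{21})\lesssim h(Z,S_{21})\lesssim(N_2+\kappa)\,\Theta.
\]

\textbf{Bound \eqref{eq:c}.} Since $\dim\ker H_{12}(t)=\nu$, (E1) and (E2) give
\[
h(S_{22})-h(S_{12})\le h(S_{22}\mid S_{12})\lesssim n\nu\log P.
\]
Adding \eqref{eq:fano1} for user 1 to \eqref{eq:fano2} for user 2, we obtain
\begin{equation}\label{eq:sum}
n(r_1+r_2)\lesssim h(Y_1)+n\nu\log P.
\end{equation}
The bound follows from $h(Y_1)\lesssim nN_1\log P$.

\textbf{Bound \eqref{eq:d}.} Choose $Q(t)$ with $N_1-\mu$ orthonormal rows and
$Q(t)H_{12}(t)=0$. Then $Z(t)=Q(t)S_{11}(t)=Q(t)Y_1(t)$ consists of all but
$\mu$ coordinates of $Y_1(t)$ in an orthonormal basis. By (E2), (E1) and
\eqref{eq:key},
\[
h(Y_1)\lesssim n\mu\log P+h(Z)\lesssim n\mu\log P+(N_1+N_2-\mu)\,\Theta.
\]
Substituting in \eqref{eq:sum} and using $\mu+\nu=M_2$ completes the proof of
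Lemma \ref{lem:outer}.

\subsection{Proof of Lemma \ref{lem:same}}\label{sub:same}

Both regions impose \eqref{eq:a}, so we assume it throughout.

If $M_1>N_2$, then $L_1$ is a rearrangement of \eqref{eq:b}. If $M_1\le N_2$,
then $L_1$ reads $d_1+d_2\le\min(N_2,M_1+M_2)$ and \eqref{eq:b} reads
$d_1+d_2\le N_2$. These are equivalent under \eqref{eq:a}.

The last term of $L_3$ is the right side of \eqref{eq:c}. The first term is
implied by \eqref{eq:a}. The middle two are implied by \eqref{eq:b}, which
gives
\begin{equation}\label{eq:bsum}
d_1+d_2\le N_2+\theta\kappa\le N_2+\kappa=\min[N_1+N_2,\ \max(M_1,N_2)].
\end{equation}

Under Condition 1 we have $\mu=M_2$, and \eqref{eq:d} is a rearrangement of
$L_4$. It remains to show that \eqref{eq:d} is redundant otherwise. Suppose
that some pair satisfies \eqref{eq:a}--\eqref{eq:c} and violates \eqref{eq:d}.
We derive Condition 1.

First, $M_2<N_1$, since otherwise \eqref{eq:c} reads $d_1+d_2\le M_2$ and
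implies \eqref{eq:d}. With $\ell=N_1+N_2-M_2>N_2$, the violation reads
\begin{equation}\label{eq:viol}
d_1+d_2>M_2+\theta\ell=N_2+\theta N_1+(1-\theta)(M_2-N_2).
\end{equation}
We compare this with the other bounds.
\begin{enumerate}
\item Since $d_2\le M_2$, \eqref{eq:viol} and \eqref{eq:b} give
$\theta\ell<d_1\le\theta\max(M_1,N_2)$. As $\ell>N_2$, this forces $M_1>\ell$.
\item By \eqref{eq:bsum}, $d_1+d_2\le N_2+\theta N_1$. So \eqref{eq:viol}
forces $N_2>M_2$, which also means $\ell>N_1$.
\item From $d_2\le M_2$, \eqref{eq:viol} and \eqref{eq:c} we get
$(1-M_2/N_2)\ell\le\theta\ell<N_1-M_2$. This rearranges to
\[
N_2(N_2-M_2)<M_2(N_1-M_2),
\]
which is the last inequality of Condition 1. Since $M_2<N_2$, it also forces
$N_1>N_2$.
\end{enumerate}
All inequalities of Condition 1 hold, and Lemma \ref{lem:same} is proved.

\section{Conclusion}\label{sec:conclusion}

We have given a direct proof of the hybrid CSIT DoF regions of \cite{MVV} for
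all antenna numbers, and for every CSIT model between the minimal and the
enhanced one. In the converse, the delay is used once, to reflect a channel row
without changing the input. In the scheme, a single rank formula evaluates the
decoding conditions for relaying. Both arguments arrive at the same four
inequalities \eqref{eq:a}--\eqref{eq:d}. Condition 1 plays no part in either,
and is needed only to match these inequalities with the original statement.

\end{document}
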